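\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proof}{\par\noindent{\bf Proof}.\ }{\hspace*{\fill}$\Box$\par\medskip}

\newcommand{\KP}{\mathrm{KP}}
\newcommand{\CZF}{\mathrm{CZF}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\Rf}{\mathrm{Ref}}
\newcommand{\Tran}{\mathrm{Tran}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rf}{\mathrm{rf}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\dm}[1]{\langle #1\rangle}
\newcommand{\rz}{\mathrel{\mathbf{r}}}

\title{Wellfoundedness proofs by means of constructive universes:\\
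first order reflection without ordinal notations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reduce the set theory $\KP\Pi_N$ of $\Pi_N$-reflection to constructive set theory, for every $N$ and without ordinal notations. Constructive reflection for formulas of type level $N-1$ has exactly the strength of $\KP\Pi_N$. Moreover the soundness of $\KP\Pi_N$ follows from a universe whose only closure conditions are of Mahlo type, indexed by inductively generated degrees. In particular the ordinal diagrams for $\Pi_N$-reflection have constructive wellfoundedness proofs.
\end{abstract}

\section{Introduction}

Arai \cite{AraiII} proved the wellfoundedness of the notation system $Od(\Pi_N)$ up to each countable diagram, once in $\KP\Pi_N$ and once in a theory of non-monotonic inductive definitions. Together with the cut-elimination in \cite{AraiIII} this determines the proof-theoretic ordinal of $\KP\Pi_N$. Both wellfoundedness proofs are classical. A consistency proof in Gentzen's tradition asks for more, namely that the ordinals be shown wellfounded by constructive means.

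This has been achieved for recursively inaccessible universes \cite{Jaeger83,GR}, and by Setzer \cite{Setzer00} for recursively Mahlo universes. Ordinal analysis has since gone much further \cite{AraiColl}, but the constructive side has stayed behind. Counterparts of $\Pi_3$-reflection were proposed by Rathjen \cite{Higher} in constructive set theory, by J\"ager and Strahm \cite{JS} in explicit mathematics, and by Setzer \cite{Setzer08,SetzerLC} in type theory. We know of no exact constructive reduction of $\KP\Pi_N$ for $N\geq 4$. Even at the inaccessible level the known reductions pass through an ordinal analysis, cf.\ \cite{RathjenSurvey}. Sato \cite{Sato} found a direct interpretation there, but its target theory has classical logic.

Here we give direct constructive reductions at all these levels.

\begin{definition}\label{df:T}
{\rm $\KP$ is Kripke--Platek set theory with Infinity and full $\in$-induction. Let $ad$ be a $\Pi_3$-theorem of $\KP$ whose transitive models are admissible, cf.\ \cite{RA}. For $n\geq 1$, $T_n$ is $\KP$ plus the schema
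\[
\varphi(\vec a)\to\exists z\,(\Tran(z)\land\vec a\in z\land ad^z\land\varphi^z(\vec a))\qquad(\varphi\in\Pi_{n+1}).
\]
$T_0$ has only the instance where $\varphi$ is $a=a$. Thus $T_0=\mathrm{KPi}$, $T_1=\mathrm{KPM}$, and $T_{N-1}=\KP\Pi_N$ for $N\geq3$.}
\end{definition}

\begin{definition}\label{df:S}
{\rm For constructive set theory $\CZF$, regular sets and relativized dependent choice RDC see \cite{AR}.
\begin{enumerate}
\item A {\em universe} is a regular set which contains $\omega$ and is closed under unions. $\CZF^+$ is $\CZF+\mathrm{RDC}$ plus `every set belongs to a universe'.
\item $\Lambda_0$ is the class of $\Sigma$-formulas. $\Lambda_{n+1}$ is the closure of $\Lambda_n$ under $\land$, $\lor$, bounded and unbounded quantifiers, and $B\mapsto(A\to B)$ for $A\in\Lambda_n$.
\item $S_0:=\CZF^+$. For $n\geq1$, $S_n$ is $\CZF^+$ plus the schema
\[
(\Rf_n)\qquad A(\vec a)\to\exists u\,(u\mbox{ is a universe}\land\vec a\in u\land A^u(\vec a))\qquad(A\in\Lambda_n).
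\]
\end{enumerate}}
\end{definition}

When propositions are read as types, a proof of a $\Lambda_n$-formula is a functional of type level $n$ over the sets. So $\Rf_1$ is a Mahlo principle, and $\Rf_2$ is an analogue of the reflection of type two operations in \cite{JS}.

By an {\em ordering} we mean a primitive recursive relation on $\omega$ which is provably linear in PRA. It is {\em wellfounded} if every number lies in its inductively generated accessible part.

\begin{theorem}\label{th:A}
For each $n\geq 0$, $T_n$ is interpretable in $S_n$ by forcing, and $S_n$ is interpretable in $T_n$ by realizability. The two theories prove the same $\Pi^0_2$-sentences and the wellfoundedness of the same orderings.
\end{theorem}

For $n\leq1$ the equality of strength is essentially known, and the new point is the direct interpretation. The negative translation of a $\Pi_{n+1}$-formula lies in $\Lambda_{n+1}$, so that translation misses the exact level.

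One may object that $\Rf_n$ postulates reflection and does not say how the reflecting universes are built. Our second theorem dispenses with higher type reflection altogether. The axiom $\MU_N$ of Definition \ref{df:hasdegree} asserts the existence of a universe in which every function has a subuniverse of degree $d$ closed under it. Here $d$ ranges over a set of degrees generated by strictly positive rules. For $N=3$ these are wellfounded trees, modelled on the Mahlo degrees of Setzer's $\Pi_3$-reflecting universe. In general $\MU_N$ is a constructive form of the resolution of $\Pi_N$-reflection into iterated Mahlo operations in \cite[Section 4]{AraiII} and \cite{AraiIter}.

\begin{theorem}\label{th:B}
Let $N\geq3$.
\begin{enumerate}
\item\label{th:B1} $\CZF^++\MU_N$ proves that every $\Pi^0_2$-theorem of $\KP\Pi_N$ is true, and that every ordering which is provably wellfounded in $\KP\Pi_N$ is wellfounded. In particular it proves the consistency of $\KP\Pi_N$.
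\item\label{th:B2} $\CZF^++\MU_N$ is interpretable in $\KP\Pi_{N+1}$ by realizability.
\end{enumerate}
Hence $\CZF^++\{\MU_N:N\geq3\}$ and $\bigcup_N\KP\Pi_N$ prove the same $\Pi^0_2$-sentences and the wellfoundedness of the same orderings.
\end{theorem}

Combined with Arai's theorem quoted above, these give the following.

\begin{cor}
For $N\geq4$ and each $\alpha<\Omega$ in $Od(\Pi_N)$, both $S_{N-1}$ and $\CZF^++\MU_N$ prove that $(Od(\Pi_N)|\alpha,<)$ is wellfounded.
\end{cor}

Our results are stated for set theories. We do not carry out their translation into the particular formal systems of \cite{JS,Setzer08}.

The method descends from the forcing of Coquand and Hofmann \cite{CH}, and from Avigad's interpretation \cite{Avigad} of $\KP$ in intuitionistic $\KP$. Avigad regards a finite set $q$ of $\Pi_1$-sentences as refuted if some bounded part $q^w$ of it is false. We regard $q$ as refuted if for every infinitary proposition $A$ there is a $w$, depending on $A$, such that $A$ proves $q^w$ only if $A$ is inconsistent. This allows us to choose a universe containing $A$, and to evaluate infinitary proofs of any size in a Boolean-valued model built over that universe. The evaluation takes the place of collapsing, somewhat as Buchholz's $\Omega$-rule does \cite{BFPS}. For Theorem \ref{th:B} we also replace reflection axioms by reflection rules. That step is a semantic version of the reduction property of Beklemishev \cite{Bek} and of Arai's conservation theorem \cite{AraiCons}.

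\medskip\noindent
{\bf General Conventions}. Sections \ref{sec:prop}--\ref{sec:degree} are carried out in $\CZF^+$. A set is {\em finite} if it is the image of a natural number. We write $\Gamma,x$ for $\Gamma\cup\{x\}$. The letters $u,v$ denote universes, and $U$ denotes a universe or the class $V$ of all sets. Thus $U$ is closed under pairs and unions, and satisfies Strong Collection for arbitrary relations. IH stands for the induction hypothesis.

\medskip
The paper is arranged as follows. Section \ref{sec:prop} treats infinitary propositional logic. Section \ref{sec:models} constructs the Boolean-valued models. In Section \ref{sec:refl} we interpret $T_n$ in $S_n$. In Section \ref{sec:degree} we introduce degrees and prove Theorem \ref{th:B}.\ref{th:B1}. Section \ref{sec:real} obtains the converse interpretations from a non-monotonic inductive definition.

\section{Infinitary propositions}\label{sec:prop}

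In this section we define a notion of inconsistency which is sound for all Boolean evaluations and absolute for universes.

\begin{definition}\label{df:prop}
{\rm
\begin{enumerate}
\item The class $\calp$ of {\em propositions} is generated from atoms $P_m$ $(m\in\omega)$ by forming $\neg A$ and, for sets $S\subseteq\calp$, $\bigwedge S$. The symbols $\top,\land,\to,\bigvee$ are defined from these classically.
\item A {\em fragment} is a set of propositions which contains the atoms and is closed under $\neg$ and under immediate components.
\item Let $E$ be a class including a fragment $F$. A class $I$ of finite subsets of $E$ is {\em $F$-closed} if it is upward closed and, for all finite $\Gamma\subseteq E$ and all $A,\bigwedge S\in F$:
\begin{enumerate}
\item $\{A,\neg A\}\in I$, and $\{\bigwedge S,\neg B\}\in I$ for $B\in S$;
\item if $\Gamma,A\in I$ and $\Gamma,\neg A\in I$, then $\Gamma\in I$;
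\item if $\Gamma,\neg B\in I$ for all $B\in S$, then $\Gamma,\neg\bigwedge S\in I$.
\end{enumerate}
\item $\Inc(F)$ is the least $F$-closed class with $E=F$. We write $\Gamma\vdash$ if $\Gamma\in\Inc(F)$ for some $F$, and $\Gamma\vdash A$ for $\Gamma,\neg A\vdash$.
\end{enumerate}}
\end{definition}

Every set of propositions in $U$ is included in a fragment in $U$. Since every set lies in a regular set, bounded inductive definitions define sets \cite{AR}. In particular $\Inc(F)$ is a set.

Let $I$ be any upward closed class of finite subsets of a class $E$. For a class $X$ of finite subsets of $E$ and for $x\in E$, put
\[
X^\perp=\{\Gamma:\forall\Delta\in X\,(\Gamma\cup\Delta\in I)\},\qquad x^\circ=\{\Gamma:\Gamma,x\in I\}.
\]
A {\em fact} is a class of the form $X^\perp$. Facts are upward closed, include $I$, satisfy $X^{\perp\perp}=X$, and are closed under intersections. For facts $X,Y$ we have
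\begin{equation}\label{eq:boole}
X\cap Y\subseteq I\ \Leftrightarrow\ X\subseteq Y^\perp .
\end{equation}
Hence they obey the laws of Boolean algebra, with complement $\perp$ and least element $I$. If $E$ and $I$ are sets, an assignment of facts $|P_m|$ extends to {\em all} propositions by $|\neg A|=|A|^\perp$ and $|\bigwedge S|=\bigcap_{B\in S}|B|$. We put $|\Gamma|=\bigcap_{A\in\Gamma}|A|$.

\begin{lemma}\label{lem:eval}
\begin{enumerate}
\item\label{lem:eval.1} If $\Gamma\vdash$, then $|\Gamma|\subseteq I$ in every such evaluation.
\item\label{lem:eval.2} If $I$ is $F$-closed and $A,\bigwedge S\in F$, then $(\neg A)^\circ=(A^\circ)^\perp$ and $(\neg\bigwedge S)^\circ=\bigcap_{B\in S}(\neg B)^\circ$.
\item\label{lem:eval.3} Let $E,I$ be sets, $I$ be $F$-closed and $|P_m|=(\neg P_m)^\circ$. In this {\em canonical evaluation}, $\{A\}\in|A|=(\neg A)^\circ$ for all $A\in F$.
\item\label{lem:eval.4} If $\Gamma\subseteq F$ and $\Gamma\vdash$, then $\Gamma\in\Inc(F)$.
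\end{enumerate}
\end{lemma}
\begin{proof}
\ref{lem:eval.1}. By (\ref{eq:boole}), the finite $\Gamma\subseteq F$ with $|\Gamma|\subseteq I$ form an $F$-closed set, for any fragment $F$.

\ref{lem:eval.2}. In the first equation $\subseteq$ follows from (b), and $\supseteq$ from $\{\neg A\}\in A^\circ$. In the second, $\supseteq$ is (c), and $\subseteq$ follows from (a) and (b).

\ref{lem:eval.3}. By induction on $A$, using \ref{lem:eval.2}.

\ref{lem:eval.4}. In the canonical evaluation for $\Inc(F)$ we have $\Gamma\in|\Gamma|\subseteq\Inc(F)$ by \ref{lem:eval.3} and \ref{lem:eval.1}.
\end{proof}

By the last part, $\vdash$ itself obeys (a)--(c). So we may reason classically to the right of $\vdash$.

\begin{definition}
{\rm The class $\caln$ of {\em names} is generated as follows: any set of pairs $(A,b)$ with $A\in\calp$ and $b\in\caln$ is a name. For a set $w\subseteq\caln$ let $\hat w=\{(\top,a):a\in w\}$.

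A {\em sentence over $U$} is built by $\neg$, $\land$, $\forall x$ and $\forall x\in y$. Its atomic constituents are $x\in y$, $x=y$ and propositions in $U$, and its parameters are names in $U$. Sentences over $U$ are coded as elements of $U$. A $\Delta_0$-sentence $\theta$ has a value $\val\theta\in\calp\cap U$. The map $\val\cdot$ fixes propositions, commutes with $\neg,\land$, and satisfies
\begin{align*}
\val{a\in b}&=\textstyle\bigvee\{B\land\val{a=c}:(B,c)\in b\},\\
\val{a=b}&=\val{\forall x\in a\,(x\in b)}\land\val{\forall x\in b\,(x\in a)},\\
\val{\forall x\in a\,\theta(x)}&=\textstyle\bigwedge\{A\to\val{\theta(c)}:(A,c)\in a\}.
\end{align*}}
\end{definition}

The usual inductions on names for Boolean-valued models use only Boolean laws. They show that the values of the equality axioms for $\in$ and $=$ are provable, and that $A\vdash\val{c\in a}$ for $(A,c)\in a$.

\begin{lemma}\label{lem:abs}
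The relations $A\in\calp$, $a\in\caln$, $\val\theta=A$ and $\Gamma\vdash$ have $\Sigma$-definitions which are absolute for universes.
\end{lemma}
\begin{proof}
The first three relations, and $\Gamma\in\Inc(F)$, are inductively defined. An object $x$ is generated by an inductive definition iff $(\alpha,x)\in Y$ for some $\alpha$ and some derivation $Y$. Here $Y$ is a {\em derivation} if for each $(\beta,y)\in Y$ there is a rule with conclusion $y$, each of whose premises $y'$ has $(\beta',y')\in Y$ for some $\beta'\in\beta$. This is a $\Sigma$-definition.

In each of our definitions, a rule with conclusion in $u$ has its set of premises in $u$; for $\Inc(F)$ we assume $F\in u$. By induction, regularity and closure under unions, every generated $x\in u$ has a derivation in $u$. Finally, for $\Gamma\in u$ we may take $F\in u$ by Lemma \ref{lem:eval}.\ref{lem:eval.4}.
\end{proof}

In particular $\calp\cap u$ is a fragment and $\caln\cap u$ is a set. We write $\hat u$ for the name $\widehat{\caln\cap u}$.

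\section{Boolean-valued models}\label{sec:models}

In this section we attach a model of $\KP$ to every $U$, and show that models over smaller universes yield transitive sets in it.

\subsection{Forcing with an ideal}

Let $\Pi_0=\Delta_0$, and let $\Pi_{k+1}$ consist of the $\forall\vec x\,\neg\sigma$ with $\sigma\in\Pi_k$. We write the block $\vec x$ as a single variable.

\begin{definition}
{\rm Let $n\geq1$. An {\em $n$-condition} is a finite set of sentences over $U$ from $\bigcup_{k\leq n}\Pi_k$. An {\em $n$-ideal} on $U$ is a class $I$ of $n$-conditions which is $F$-closed for all fragments $F\subseteq U$. An ideal on a universe is required to be a set. Define facts $\|\varphi\|$ by
\begin{gather*}
\|\theta\|=(\neg\val\theta)^\circ\ \mbox{ for atomic }\theta,\qquad\|\neg\varphi\|=\|\varphi\|^\perp,\qquad\|\varphi\land\psi\|=\|\varphi\|\cap\|\psi\|,\\
\|\forall x\,\varphi(x)\|=\bigcap_{a\in\caln\cap U}\|\varphi(a)\|,\qquad
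\|\forall x\in a\,\varphi(x)\|=\bigcap_{(A,b)\in a}\|A\to\varphi(b)\|.
\end{gather*}
Put $\|\Gamma\|=\bigcap_{\varphi\in\Gamma}\|\varphi\|$. We write $q\Vdash\varphi$ for $q\in\|\varphi\|$, and say that $I$ {\em forces} $\varphi$ if $\emptyset\Vdash\varphi$.

$I$ is {\em faithful} if $\{A\}\in I$ implies $A\vdash$, for all $A\in\calp\cap U$. It is {\em exact} if $\|\neg\sigma\|=\sigma^\circ$ for all $\sigma\in\Pi_k$ with $k\leq n$.}
\end{definition}

On a universe, forcing is defined for all coded sentences at once. On $V$ it is defined for each formula separately, and the lemmata below are schemata.

\begin{lemma}\label{lem:basic}
Let $I$ be an ideal on $U$.
\begin{enumerate}
\item\label{lem:basic.1} $\|\theta\|=(\neg\val\theta)^\circ$ for $\theta\in\Delta_0$.
\item\label{lem:basic.2} Classical logic with equality is sound for $\|\cdot\|$, and $I$ forces all axioms of $\KP$ other than $\Delta_0$-Collection.
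\item\label{lem:basic.3} Let $U$ be a universe and $I$ be exact. For conditions $q$ and facts $X$, $q\in X$ iff $\|q\|\subseteq X$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{lem:basic.1} follows from Lemma \ref{lem:eval}.\ref{lem:eval.2}.

\ref{lem:basic.2}. Logic is sound since facts obey the Boolean laws. By Lemma \ref{lem:eval}.\ref{lem:eval.4}, $I$ forces each $\Delta_0$-sentence with a provable value. This gives Extensionality and the atomic equality axioms. Substitutivity, and the equation $\|\forall x\in a\,\varphi\|=\|\forall x(x\in a\to\varphi)\|$, follow by simultaneous induction on formulas. Pair, Union and $\Delta_0$-Separation are witnessed by the names
\[
\widehat{\{a,b\}},\qquad\{(A\land B,c):(A,b)\in a,\ (B,c)\in b\},\qquad\{(A\land\val{\theta(b)},b):(A,b)\in a\},
\]
which lie in $U$. Infinity is witnessed by $\check\omega$, where $\check x=\{(\top,\check y):y\in x\}$. If $q\Vdash\forall x(\forall y\in x\,\varphi(y)\to\varphi(x))$, then $q\Vdash\varphi(a)$ by induction on the name $a$.

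\ref{lem:basic.3}. By exactness $\|\sigma\|=(\sigma^\circ)^\perp\ni\{\sigma\}$ for $\sigma\in q$, so $q\in\|q\|$. Conversely let $q\in X$, $r\in\|q\|$ and $s\in X^\perp$. Then $q\cup s\in I$. Using $r\in(\sigma^\circ)^\perp$, replace the elements $\sigma$ of $q$ by $r$, one at a time. We get $r\cup s\in I$. Hence $r\in X^{\perp\perp}=X$.
\end{proof}

The next lemma is our substitute for collapsing. The inconsistency proof in its hypothesis need not belong to $v$.

\begin{lemma}\label{lem:collapse}
Suppose that a faithful ideal $I$ on $v$ forces $\varphi$. If $A\in\calp\cap v$ and $A,\val{\varphi^{\hat v}}\vdash$, then $A\vdash$.
\end{lemma}
\begin{proof}
Consider the canonical evaluation for $I$ and $F=\calp\cap v$. By Lemma \ref{lem:eval}.\ref{lem:eval.3}, $|\val\theta|=\|\theta\|$ for atomic $\theta$ over $v$. Since $\forall x\in\hat v$ is evaluated as the intersection over all names in $v$, induction gives $|\val{\psi^{\hat v}}|=\|\psi\|$ for every sentence $\psi$ over $v$. By Lemma \ref{lem:eval}.\ref{lem:eval.1}, $\{A\}\in|A|\cap\|\varphi\|\subseteq I$. Faithfulness yields $A\vdash$.
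\end{proof}

\subsection{The ideals $J_U$}

\begin{definition}\label{df:J}
{\rm For a $1$-condition $q$ and a set $w$ of names, let $q^w=\bigwedge\{\val{\sigma^{\hat w}}:\sigma\in q\}$. We say that $w$ {\em settles} $(A,q)$ if $A\vdash q^w$ implies $A\vdash$. Put
\[
q\in J_U\ :\Leftrightarrow\ \forall A\in\calp\cap U\ \exists w\in U\,(w\subseteq\caln\mbox{ and $w$ settles }(A,q)).
\]
For a sentence $\psi$ with names $\vec a$, let $\rho(\psi)$ be the $\Pi_1$-sentence
\[
\forall z\,\neg(\Tran(z)\land\vec a\in z\land\psi^z),
\]
which says that $\psi$ is not reflected.}
\end{definition}

If $w$ settles $(A,q)$, then so does every larger set of names.

\begin{lemma}\label{lem:J}
$J_U$ is a faithful and exact $1$-ideal.
\end{lemma}
\begin{proof}
Upward closure and (a) are clear. Both (b) and (c) are instances of the following rule: if $S\in U$, the propositions in $q$ prove $\bigvee S$, and $q,B\in J_U$ for all $B\in S$, then $q\in J_U$. To verify it, let $A$ be given. By Strong Collection and Union in $U$, a single $w\in U$ settles $(A\land B,\,q\cup\{B\})$ for all $B\in S$. If $A\vdash q^w$, then $A\land B\vdash$ for each $B\in S$, and $A\vdash\bigvee S$. Hence $A\vdash$.

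If $\{A\}\in J_U$, then some $w$ settles $(A,\{A\})$, and so $A\vdash$.

For $\sigma\in\Delta_0$ we have $\sigma^\circ=\val\sigma^\circ=\|\neg\sigma\|$. Now let $\sigma\equiv\forall x\,\neg\delta(x)$ with $\delta\in\Delta_0$, so that $\|\sigma\|=\bigcap_a\delta(a)^\circ$. Taking $w=\{a\}$ we see $\{\sigma,\delta(a)\}\in J_U$. Thus $\{\sigma\}\in\|\sigma\|$ and $\|\neg\sigma\|\subseteq\sigma^\circ$.

Conversely let $q\in\sigma^\circ$ and $r\in\|\sigma\|$. We show $q\cup r\in J_U$. Given $A$, pick $w_0$ settling $(A,\,q\cup\{\sigma\})$. Then pick $w\supseteq w_0$ in $U$ settling $(A\land\val{\delta(a)},\,r\cup\{\delta(a)\})$ for all $a\in w_0$. Suppose $A\vdash(q\cup r)^w$. Then $A\vdash\neg\val{\delta(a)}$ for each $a\in w_0$. So $A\vdash(q\cup\{\sigma\})^{w_0}$, and $A\vdash$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $q$ be a $1$-condition and $\psi$ a sentence over $U$. Suppose that for each $A\in\calp\cap U$ there is a universe $v$ such that $A,q,\psi\in v$, $\caln\cap v\in U$, and some faithful ideal on $v$ forces $\bigwedge q\to\psi$. Then $q,\rho(\psi)\in J_U$.
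\end{lemma}
\begin{proof}
Given $A$, take such a $v$ and put $w=(\caln\cap v)\cup\{\hat v\}$. Suppose $A\vdash(q\cup\{\rho(\psi)\})^w$. Then $A\vdash\val{\sigma^{\hat v}}$ for $\sigma\in q$. The values of $\Tran(\hat v)$ and $\vec a\in\hat v$ are provable, so the instance $z=\hat v$ of $\rho(\psi)$ gives $A\vdash\neg\val{\psi^{\hat v}}$. Lemma \ref{lem:collapse} yields $A\vdash$.
\end{proof}

\begin{lemma}\label{lem:KP}
$J_U$ forces $\KP$.
\end{lemma}
\begin{proof}
$\Delta_0$-Collection follows from $\Pi_2$-reflection on transitive sets. So let $q\Vdash\varphi$, where $\varphi\equiv\forall x\,\neg\sigma(x)$ and $\sigma\in\Pi_1$. By exactness $q,\sigma(a)\in J_U$ for all names $a\in U$, and we have to show $q,\rho(\varphi)\in J_U$.

For a set $w$ of names, the {\em $w$-instances} of a $\Pi_1$-sentence $\forall y\,\neg\delta(y)$ are the $\neg\delta(b)$ with $b\in w$. A $\Delta_0$-sentence is its own instance. Given $A\in\calp\cap U$, we find a fragment $F\in U$ and a set $w\in U$ of names such that:
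\begin{enumerate}
\item[(i)] $A\in F$, $w$ contains the names in $\varphi$, and $(B,b)\in a\in w$ implies $b\in w$;
\item[(ii)] $F$ is closed under finite conjunctions, and contains the values of all $w$-instances of members of $q$ and of the $\sigma(a)$ with $a\in w$;
\item[(iii)] $w$ settles $(B,\,q\cup\{\sigma(a)\})$ for all $B\in F$ and $a\in w$.
\end{enumerate}
Indeed, the demands made by one pair $(F,w)\in U$ are met by a larger pair in $U$. By RDC we can iterate this $\omega$ times and take unions.

Consider the canonical evaluation for $\Inc(F)$. Let $a\in w$ and $\Gamma\in|q^w|\cap|\val{\sigma(a)^{\hat w}}|$. By (ii) and Lemma \ref{lem:eval}.\ref{lem:eval.3}, $\Gamma$ proves the value of each $w$-instance of each member of $q\cup\{\sigma(a)\}$. Hence $\bigwedge\Gamma\vdash(q\cup\{\sigma(a)\})^w$, and $\Gamma\in\Inc(F)$ by (iii). By (\ref{eq:boole}) this shows $|q^w|\subseteq|\val{\varphi^{\hat w}}|$.

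Now suppose $A\vdash(q\cup\{\rho(\varphi)\})^{w\cup\{\hat w\}}$. Then $A\vdash q^w$, and $A\vdash\neg\val{\varphi^{\hat w}}$ by (i). Therefore $\{A\}\in|A|\subseteq|q^w|\cap|\val{\varphi^{\hat w}}|^\perp\subseteq\Inc(F)$, that is, $A\vdash$.
\end{proof}

\subsection{Arithmetical consequences}

\begin{lemma}\label{lem:arith}
Let $I$ be a faithful ideal. If $I$ forces a $\Pi^0_2$-sentence, or the wellfoundedness of an ordering $\prec$, then that statement holds.
\end{lemma}
\begin{proof}
Atomic sentences about the names $\check x$ of hereditarily finite sets are decided by $\vdash$ according to their truth values. Hence the name $\check f$ of a primitive recursive function $f$ is forced to satisfy the recursion equations of $f$. By faithfulness every forced $\Delta_0$-sentence has a provable value.

Suppose $\forall m\exists k\,R(m,k)$ is forced, and fix $m$. Then $B\vdash$ for $B=\bigwedge\{\neg\top:k\in\omega,\ R(m,k)\}$. Following Friedman \cite{Friedman}, evaluate with $E=\emptyset$ and $I'=\{\emptyset:\exists k\,R(m,k)\}$. Since $|\neg\top|=I'$, we have $\emptyset\in|B|\subseteq I'$. So $\exists k\,R(m,k)$.

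Suppose the wellfoundedness of $\prec$ is forced. Apply induction along $\prec$ to the name $\{(P_m,\check m):m\in\omega\}$. We obtain $G\vdash P_m$ for each $m$, where $G=\bigwedge_l(\bigwedge_{k\prec l}P_k\to P_l)$. Evaluate with $E=\omega$, with $I'$ the set of finite sets having an accessible element, and with $|P_m|=m^\circ$.

Let $s\in k^\circ$ for all $k\prec l$. If $s$ has an element $k\prec l$, then $s\in I'$. Otherwise each $k\prec l$ is the least element of $s\cup\{k\}\in I'$, and hence accessible; then $l$ is accessible. In both cases $s\in l^\circ$. Thus $\emptyset\in|G|\subseteq m^\circ$, which says that $m$ is accessible.
\end{proof}

\section{Interpretation of $\Pi_N$-reflection}\label{sec:refl}

In this section we work in $S_n$ and show the following theorem.

\begin{theorem}\label{th:force}
For each axiom of $T_n$, $S_n$ proves that $J_V$ forces it.
\end{theorem}

\begin{lemma}\label{lem:level}
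Let $n\geq1$ and $\varphi\in\Pi_{n+1}$. The relation $q\Vdash\varphi(\vec a)$ for $J_V$ is defined by a $\Lambda_n$-formula, whose relativization to any universe $v\ni q,\vec a$ defines the same relation for $J_v$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:abs}, $q\in J_V$ has the form $\forall A\,(\Sigma\to\exists w\,(\Sigma\land(\Sigma\to\Sigma)))$, with $\Sigma$-formulas that are absolute for universes. So it is $\Lambda_1$ and relativizes to $q\in J_v$.

Let $\varphi\equiv\forall x\,\neg\sigma(x)$. If $n=1$, then by exactness $q\Vdash\varphi$ iff $q,\sigma(b)\in J_V$ for all names $b$. If $n>1$, then $q\Vdash\varphi$ iff $r\Vdash\sigma(b)\to q\cup r\in J_V$ for all names $b$ and $1$-conditions $r$. The antecedent is $\Lambda_{n-1}$ by IH.
\end{proof}

\noindent{\bf Proof} of Theorem \ref{th:force}. By Lemma \ref{lem:KP} only the reflection axioms remain. Let $n\geq1$, $\varphi\in\Pi_{n+1}$ and $q\Vdash\varphi(\vec a)$. Let $A\in\calp$. By Lemma \ref{lem:level} and $\Rf_n$ there is a universe $v\ni A,q,\vec a$ such that $q\Vdash\varphi(\vec a)$ for $J_v$. By Lemmata \ref{lem:basic}.\ref{lem:basic.3} and \ref{lem:KP}, $J_v$ forces $\bigwedge q\to\varphi(\vec a)\land ad$. Lemma \ref{lem:transfer} and exactness give $q\Vdash\neg\rho(\varphi(\vec a)\land ad)$, as required.

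If $n=0$, then $\varphi$ is $a=a$, and any universe $v\ni A,q,a$ will do.
\hspace*{\fill}$\Box$

\medskip
With Lemma \ref{lem:arith}, this proves the half of Theorem \ref{th:A} which leads from $T_n$ to $S_n$.

\section{Resolving reflection by Mahlo degrees}\label{sec:degree}

In this section we fix $N\geq3$, state the axiom $\MU_N$ and prove Theorem \ref{th:B}.\ref{th:B1}.

\subsection{Degrees}

A universe in type theory comes with a type of codes over which choice is available. We imitate this as follows. Recall that a set $K$ is a {\em base} if every total relation on $K$ includes a function on $K$.

A {\em presentation} is a function $\pi$ whose range $|\pi|$ is a universe satisfying $\Delta_0$-Separation. By $\in$-recursion, $x\cap\calp$ and $x\cap\caln$ then belong to $|\pi|$ whenever $x$ does. Write $H$ for the domain of $\pi$. We call $\pi$ {\em projective} if $H$ is a base and each element of $|\pi|$ is the image of a base in $|\pi|$. A {\em subpresentation} is a map $\iota:H'\to H$ such that the composite $\pi\iota$ is a presentation and $\pi\iota\in|\pi|$. The subpresentations of $\pi$ form a set, by Exponentiation and because regularity can be tested on a full set of relations.

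\begin{definition}
{\rm The {\em degrees} over $H$ are generated by the constructors
\[
[a]\ \ (a\mbox{ a set}),\qquad\dm{n}d\ \ (2\leq n\leq N),\qquad\textstyle\bigwedge_{k\in K}d_k\ \ (K\mbox{ a set}),\qquad\triangle_{i\in H}\,d_i .
\]
We write $0$ for the empty conjunction and $d\land e$ for a binary one. Degrees of the first two forms are {\em atoms}. $\At(d)$ is the set of atoms from which $d$ is built by $\bigwedge$ and $\triangle$. We say that $d$ {\em fits} $\pi$ if $a\in|\pi|$ for all $[a]\in\At(d)$.

For $\iota:H'\to H$, the restriction $\iota^*d$ is a degree over $H'$. It commutes with the first three constructors, and $\iota^*\triangle_{i\in H}\,d_i=\triangle_{j\in H'}\,\iota^*d_{\iota j}$.}
\end{definition}

Read $[a]$ as `contains $a$', $\triangle$ as diagonal intersection, and $\dm{n}d$ as `is $\Pi_n$-reflecting on universes of degree $d$'. For example $\triangle_i[f(i)]$ says `is closed under $f$'. Rule (C3) below corresponds to the fact that $\Pi_n$-reflection is a $\Pi_{n+1}$-property. The modalities $\dm n$ with $n\geq3$ serve only as labels for generating degrees.

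\begin{definition}\label{df:hasdegree}
{\rm Let $\pi$ be a presentation and $D$ a degree over its domain. The $C_n=C_n(\pi,D)$, $1\leq n\leq N$, are the least sets of degrees such that:
\begin{description}
\item[(C1)] $[a]\in C_1$ for $a\in|\pi|$, and $\dm{n}d\in C_n$ for $\dm{n}d\in\At(D)$.
\item[(C2)] $C_1\subseteq\cdots\subseteq C_N$, and each $C_n$ is closed under $\triangle$ and under $\bigwedge_{k\in K}$ for $K\in|\pi|$.
\item[(C3)] If $2\leq n<N$, $\dm{n+1}d\in C_{n+1}$ and $e\in C_n$, then $\dm{n}(d\land e)\in C_n$.
\end{description}
We define inductively that $\pi$ {\em has degree} $D$ if $\pi$ is projective, $D$ fits $\pi$, and the following Mahlo condition holds:
\begin{description}
\item[(M)] For all $\dm2d\in C_2$ and $e\in C_1$ there is a subpresentation $\iota$ such that $\pi\iota$ has degree $\iota^*(d\land e)$.
\end{description}
$\MU_N$ states that some presentation has degree $\dm{N}0$.}
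\end{definition}

\subsection{Theories attached to degrees}

\begin{definition}
{\rm Let $\Theta$ be a set of finite sets of sentences over $u$, thought of as refuted. $R(\Theta)$ is the least upward closed set $R\supseteq\Theta$ of finite sets of sentences over $u$ such that:
\begin{description}
\item[(L1)] $\Gamma\in R$ if $\Gamma$ is inconsistent in classical predicate logic with equality, or consists of $\Delta_0$-sentences whose values are inconsistent.
\item[(L2)] If $\Gamma,\varphi\in R$ and $\Gamma,\neg\varphi\in R$, then $\Gamma\in R$.
\item[(L3)] If $\bigwedge S\in\calp\cap u$ and $\Gamma,\neg B\in R$ for all $B\in S$, then $\Gamma,\neg\bigwedge S\in R$.
\item[(L4)] If $\Gamma,\neg\varphi(a)\in R$ for all names $a\in u$, then $\Gamma,\neg\forall x\,\varphi(x)\in R$.
\end{description}
$\Theta$ {\em proves} $\varphi$ if $\{\neg\varphi\}\in R(\Theta)$. $R_n(\Theta)$ is the set of $n$-conditions in $R(\Theta)$. $\Theta$ is {\em faithful} if $\{A\}\in R(\Theta)$ implies $A\vdash$, for all $A\in\calp\cap u$.}
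\end{definition}

\begin{lemma}\label{lem:logic}
\begin{enumerate}
\item\label{lem:logic.1} Let $I$ be an ideal on $u$. If $\|\Gamma\|\subseteq I$ for all $\Gamma\in\Theta$, then the same holds for all $\Gamma\in R(\Theta)$.
\item\label{lem:logic.2} $R_n(\Theta)$ is an exact $n$-ideal. For this ideal and $\varphi\in\Pi_k$ with $k\leq n+1$, we have $q\Vdash\varphi$ iff $q,\neg\varphi\in R(\Theta)$.
\item\label{lem:logic.3} If $\Theta$ is faithful and proves $\varphi$, then some faithful ideal on $u$ forces $\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{lem:logic.1}. The rules are sound by Lemma \ref{lem:basic}.

\ref{lem:logic.2}. $R_n(\Theta)$ is an ideal by (L1)--(L3). We prove the equivalence by induction on $k$. For $k=0$ it follows from Lemma \ref{lem:basic}.\ref{lem:basic.1}, (L1) and (L2). Suppose it holds for $\sigma\in\Pi_k$, where $k\leq n$. Then $\{\sigma\}\in\|\sigma\|$ gives $\|\neg\sigma\|\subseteq\sigma^\circ$, and (L2) gives the converse. This is exactness. Hence $q\Vdash\forall x\,\neg\sigma(x)$ iff $q,\sigma(a)\in R(\Theta)$ for all $a$. By (L1), (L2) and (L4) this is equivalent to $q,\neg\forall x\,\neg\sigma(x)\in R(\Theta)$.

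\ref{lem:logic.3}. Put $\varphi$ in prenex form and apply \ref{lem:logic.2} with a large $n$.
\end{proof}

\begin{definition}\label{df:Theta}
{\rm We define sets $\Theta_n(\pi,D)$ of $n$-conditions over $|\pi|$, for $1\leq n\leq N$, by $\in$-recursion on $\pi$ and simultaneously for all $D$.

Say that a degree $d$ {\em excludes} $\Gamma$ over $\pi$ if, for every subpresentation $\iota$ such that $\iota^*d$ fits $\pi\iota$, we have $\Gamma\in|\pi\iota|$ and $\Gamma\in R(\Theta_N(\pi\iota,\iota^*d))$. Here $R$ is formed over $|\pi\iota|$.

Put $\Theta_1(\pi,D)=J_{|\pi|}$. For $n\geq2$, $\Theta_n(\pi,D)$ consists of the members of $\Theta_{n-1}(\pi,D)$ and all sets
\begin{equation}\label{eq:ax}
q\cup\{\rho(\textstyle\bigwedge q\land\chi)\},
\end{equation}
where $q$ is an $n$-condition, $\chi$ is a sentence over $|\pi|$, and there is a $\dm{n}d\in C_n(\pi,D)$ such that $d$ excludes $\{\neg\chi\}$ over $\pi$.}
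\end{definition}

Refuting the sets (\ref{eq:ax}) amounts to asserting $\Pi_n$-reflection on models of $\chi$.

If $\At(D)\subseteq\At(D')$, then $C_n(\pi,D)\subseteq C_n(\pi,D')$ and $\Theta_n(\pi,D)\subseteq\Theta_n(\pi,D')$. We call this {\em monotonicity}. It implies that a conjunction excludes whatever one of its conjuncts excludes.

The next lemma turns a derivation into a degree.

\begin{lemma}\label{lem:local}
Let $\pi$ be projective. Every $\Gamma\in R(\Theta_n(\pi,D))$ is excluded over $\pi$ by some $e\in C_n(\pi,D)$.
\end{lemma}
\begin{proof}
Put $u=|\pi|$. First note the following.
\begin{quote}
$(\dagger)$ If $S\in u$ and for each $x\in S$ some degree in $C_n$ excludes $\Gamma_x$, then a single degree in $C_n$ excludes all the $\Gamma_x$.
\end{quote}
To see this, cover $S$ by a base $K\in u$, choose a degree for each element of $K$, and take their conjunction.

We argue by induction on the generation of $\Gamma$. We always add the conjunct $[\Gamma]$ tacitly. So in checking a subpresentation $\iota$ with $v=|\pi\iota|$, we may assume $\Gamma\in v$.

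{\bf Case 1}. $\Gamma\in J_u$: For each $i\in H$ there is a set $w_i\in u$ of names which settles $(A,\Gamma)$ for all $A\in\{\pi i\}\cap\calp$. Since $H$ is a base, we can form $e=\triangle_i[w_i]\in C_1$. Suppose $\iota^*e$ fits $\pi\iota$. Every $A\in\calp\cap v$ is $\pi\iota j$ for some $j$, and $w_{\iota j}\in v$. Hence $\Gamma\in J_v$.

{\bf Case 2}. $\Gamma$ has the form (\ref{eq:ax}) by virtue of $\dm{m}d\in C_m$, where $m\leq n$: Take $e=\dm{m}d$. Then $\dm{m}\iota^*d\in C_m(\pi\iota,\iota^*e)$. If $\iota'$ is a subpresentation of $\pi\iota$, then $\iota\iota'$ is one of $\pi$, and $(\iota\iota')^*d=\iota'^*\iota^*d$. So $\iota^*d$ excludes $\{\neg\chi\}$ over $\pi\iota$, and $\Gamma\in\Theta_m(\pi\iota,\iota^*e)$.

{\bf Case 3}. $\Gamma$ is obtained by upward closure or by one of (L1)--(L3): By IH and $(\dagger)$ some $e\in C_n$ excludes all the premises. The same inference is available over $v$.

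{\bf Case 4}. $\Gamma$ is obtained by (L4) from premises $\Gamma_a$: By IH and $(\dagger)$, for each $i\in H$ some $e_i\in C_n$ excludes $\Gamma_a$ for all $a\in\{\pi i\}\cap\caln$. Choose such $e_i$ and put $e=\triangle_ie_i$. Suppose $\iota^*e$ fits $\pi\iota$. Every name $a\in v$ is $\pi\iota j$ for some $j$, and $\At(\iota^*e_{\iota j})\subseteq\At(\iota^*e)$. By monotonicity $\Gamma_a\in R(\Theta_N(\pi\iota,\iota^*e))$. Now apply (L4) over $v$.
\end{proof}

\subsection{Proof of Theorem \ref{th:B}.\ref{th:B1}}

\begin{theorem}\label{th:faithful}
If $\pi$ has degree $D$, then $\Theta_N(\pi,D)$ is faithful.
\end{theorem}
\begin{proof}
We use induction on the definition of `$\pi$ has degree $D$'. Put $u=|\pi|$ and $\Theta_n=\Theta_n(\pi,D)$. Lemmata \ref{lem:logic}.\ref{lem:logic.1} and \ref{lem:basic}.\ref{lem:basic.3} give $R_1(\Theta_1)=J_u$, which is faithful. So it suffices to show
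\[
R_n(\Theta_{n+1})\subseteq R_n(\Theta_n)\qquad(1\leq n<N).
\]
Fix $n$ and force with the exact ideal $I=R_n(\Theta_n)$. By the same two lemmata it suffices to show $\|\Gamma\|\subseteq I$ for each $\Gamma\in\Theta_{n+1}$. For $\Gamma\in\Theta_n$ this holds since $\Gamma\in I$.

Let $\Gamma=r\cup\{\rho\}$, where $r$ is an $(n+1)$-condition, $\rho\equiv\rho(\bigwedge r\land\chi)$, $\dm{n+1}d\in C_{n+1}$, and $d$ excludes $\{\neg\chi\}$. Let $q\in\|\Gamma\|$. By Lemma \ref{lem:logic}.\ref{lem:logic.2}, $\Theta_n$ proves
\[
\psi:\equiv\textstyle\bigwedge q\to\bigwedge r .
\]
By Lemma \ref{lem:local} some $e\in C_n$ excludes $\{\neg\psi\}$. Then $d\land e$ excludes $\{\neg(\chi\land\psi)\}$. We claim that $q,\rho\in I$.

{\bf Case 1}. $n\geq2$: By (C3), $\dm{n}(d\land e)\in C_n$. Hence $q,\rho(\bigwedge q\land\chi\land\psi)\in\Theta_n$. Since $\rho$ logically implies $\rho(\bigwedge q\land\chi\land\psi)$, the claim follows.

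{\bf Case 2}. $n=1$: Let $A\in\calp\cap u$. Apply (M) to $\dm2d$ and $e'=e\land[A]\land[q]$. We get a subpresentation $\iota$ such that $\pi\iota$ has degree $D'=\iota^*(d\land e')$. The universe $v=|\pi\iota|$ contains $A$, $q$, $\chi$ and $\psi$, and $\caln\cap v\in u$. The theory $\Theta_N(\pi\iota,D')$ proves $\chi\land\psi$, and it is faithful by IH. By Lemma \ref{lem:logic}.\ref{lem:logic.3}, a faithful ideal on $v$ forces $\bigwedge q\to\bigwedge r\land\chi$. Lemma \ref{lem:transfer} gives $q,\rho\in J_u=I$.

By exactness the claim says $q\Vdash\neg\rho$. Since also $q\Vdash\rho$, we conclude $q\in I$.
\end{proof}

Now let $\pi$ have degree $D=\dm{N}0$. By Theorem \ref{th:faithful}, $I=R_N(\Theta_N(\pi,D))$ is a faithful and exact ideal. The degree $0$ excludes $\{\neg\top\}$, so $\{\varphi,\rho(\varphi\land\top)\}\in I$ for every $\Pi_N$-sentence $\varphi$ over $|\pi|$. Thus $I$ forces $\Pi_N$-reflection on transitive sets. This implies $\Delta_0$-Collection and, as $N\geq3$, reflection on models of $ad$. Since $I$ is a set, induction on proofs shows that it forces every theorem of $\KP\Pi_N$. Lemma \ref{lem:arith} now yields Theorem \ref{th:B}.\ref{th:B1}.

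\section{Realizability by means of an inductive definition}\label{sec:real}

In this section we work in the classical theories $T_n$ and complete the proofs of Theorems \ref{th:A} and \ref{th:B}. Non-monotonic inductive definitions were used to model universes by J\"ager and Studer \cite{JSt}.

\subsection{Types and trees}

Write $e\cdot i$ for Kleene application. A {\em stage} consists of a set $\Ty\subseteq\omega$ of types, a set $\El(A)\subseteq\omega$ for each $A\in\Ty$, and a set $\Tr\subseteq\omega$ of trees. {\em Arithmetical} formulas may contain predicates for $\Ty$, $\El$, $\Tr$ and the halting relation. We identify them with their codes.

\begin{definition}\label{df:stage}
{\rm Stages are defined by $\Sigma$-recursion on ordinals. We start with the empty stage and take unions at limits. At a successor step we add the following, leaving old types unchanged.
\begin{enumerate}
\item\label{df:stage.1} We add types for $\omega$ and for each $m\in\omega$. If $A\in\Ty$ and $f\cdot i\in\Ty$ for all $i\in\El(A)$, we add types $\Sigma(A,f)$ and $\Pi(A,f)$. The elements of the first are the pairs $(i,j)$ with $i\in\El(A)$ and $j\in\El(f\cdot i)$. Those of the second are the $e$ with $e\cdot i\in\El(f\cdot i)$ for all $i\in\El(A)$. If $A\in\Ty$ and $f\cdot i\in\Tr$ for all $i\in\El(A)$, we add a tree $\sup(A,f)$.

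The stage is {\em closed} if this clause adds nothing new.
\item Suppose the stage is closed and satisfies the arithmetical sentence $k$. For each arithmetical $\nu(x)$ we add a type $c(k,\nu)$, unless it is present already. Its elements are the numbers satisfying $\nu$ at this stage.
\end{enumerate}
If $k$ holds at some closed stage, let $\gamma_k$ be the first one, and put $u_k=\sup(c(k,\Tr),\mathrm{id})$.}
\end{definition}

Thus $u_k$ is computed from $k$, and its immediate subtrees are exactly the trees of stage $\gamma_k$.

The union of all stages is called the {\em limit}. Its predicates are $\Sigma_1$, and it is closed by $\Sigma$-Collection. Relativized to an admissible set of height $\gamma$, they define stage $\gamma$, which is therefore closed. So $T_n$, for $n\geq1$, proves the following.
\begin{quote}
$(\ddagger)$ If $k$ holds in the limit, and this statement is $\Pi_{n+1}$ over $\KP$, then $\gamma_k$ exists.
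\end{quote}
$T_0$ proves the same for the sentences $a\in\Tr$.

For $a=\sup(A,f)$ write $\bar a=A$ and $a_i=f\cdot i$. We use Aczel's interpretation \cite{Aczel78,Aczel82}. By the recursion theorem, trees $a,b$ determine types
\[
(a=b):=\Pi_i\Sigma_j(a_i=b_j)\times\Pi_j\Sigma_i(a_i=b_j),\qquad(a\in b):=\Sigma_j(a=b_j).
\]
Hence every $\Delta_0$-formula with trees as parameters determines a type. It lies in each closed stage containing the parameters, and its elements are the realizers of the formula. For other formulas $e\rz A$ is defined by Kleene's clauses, which agree with this on $\Delta_0$-formulas. In particular
\begin{align*}
e\rz\forall x\,A(x)&\Leftrightarrow\forall a\in\Tr\,(e\cdot a\rz A(a)),\\
e\rz\forall x\in a\,A(x)&\Leftrightarrow\forall i\in\El(\bar a)\,(e\cdot i\rz A(a_i)),
\end{align*}
and a realizer of $\exists x$, or of $\exists x\in a$, supplies a witness in $\Tr$, or in $\El(\bar a)$.

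We use the known result that each theorem of $\CZF+\mathrm{RDC}$ is realized, provably in $\KP$ (\cite{Aczel78,Aczel82}; see \cite{GR,FAC} for the formalization). Its proof needs only closure under clause \ref{df:stage.1} and induction on trees, so the additional types do not affect it. The same proof, carried out in stage $\gamma_k$, realizes `$u_k$ is a universe satisfying $\Delta_0$-Separation', uniformly in $k$. For example, let $a$ be a tree of that stage and $e\rz\forall x\in a\,\exists y\in u_k\,B(x,y)$. Then $\sup(\bar a,\,i\mapsto(e\cdot i)_0)$ is a tree of the same stage, and it witnesses regularity.

\subsection{Proof of Theorem \ref{th:A} (concluded)}

\begin{lemma}\label{lem:realS}
For each theorem of $S_n$, $T_n$ proves that it is realized.
\end{lemma}
\begin{proof}
A tree $a$ belongs to the universe $u_k$, where $k$ is the sentence $a\in\Tr$. It remains to treat $\Rf_n$ for $n\geq1$.

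For $A\in\Lambda_0$ the relation $e\rz A$ is $\Sigma$, since each $\El(\bar a)$ is a set. By induction on formulas, it is $\Pi_{m+1}$ for $A\in\Lambda_m$ and $m\geq1$. Suppose $e\rz A(\vec a)$ with $A\in\Lambda_n$. Let $k$ be the arithmetical sentence `$\vec a\in\Tr$ and $e\rz A(\vec a)$'; it is computed from $e$ and $\vec a$. By $(\ddagger)$, $\gamma_k$ exists. The truth of $k$ at stage $\gamma_k$ says that the $\vec a$ are immediate subtrees of $u_k$ and that $e\rz A^{u_k}(\vec a)$. This gives the required realizer.
\end{proof}

A realizer of a $\Pi^0_2$-sentence computes witnesses for it, so the sentence is true. Suppose the wellfoundedness of $\prec$ is realized. Then so is the existence of a function $f$ on $\omega$ with $l\prec m\to f(l)\in f(m)$. We obtain trees $b_m$ such that $b_l\in b_m$ is realized whenever $l\prec m$. Trees whose equality is realized have the same ordinal rank, by induction. So the rank of $b_l$ is less than that of $b_m$, and $\prec$ is wellfounded. This completes the proof of Theorem \ref{th:A}.

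\subsection{Proof of Theorem \ref{th:B}.\ref{th:B2}}

Work in $\KP\Pi_{N+1}=T_N$. We have to realize $\MU_N$.

For $m\geq1$ the $\Pi^0_m$-sentences about a stage have a $\Pi^0_m$ truth definition, and about the limit they are $\Pi_{m+1}$. We tacitly put conjunctions in prenex form. For a sentence $\tau$, let $\rf_m(\tau)$ be the $\Pi^0_{m+1}$-sentence
\[
\mbox{`$c(\sigma\land\tau,\Tr)\in\Ty$ for every true $\Pi^0_m$-sentence $\sigma$'.}
\]
It holds at a stage iff every $\Pi^0_m$-sentence true there holds, together with $\tau$, at an earlier closed stage.

By $(\ddagger)$ the sentence $k_0:=\rf_{N-1}(0=0)$ holds in the limit. By $(\ddagger)$ again, $\gamma_{k_0}$ exists. So does $\gamma_{k_1}$, where $k_1$ is the sentence $c(k_0,\Tr)\in\Ty$. Call $k\in\Pi^0_N$ a {\em node} if $\gamma_k<\gamma_{k_1}$. For nodes $k,l$ write $l<k$ if $\gamma_l<\gamma_k$. For $\sigma\in\Pi^0_N$ write $k\models\sigma$ if $\sigma$ holds at stage $\gamma_k$. These three relations are arithmetical at stage $\gamma_{k_1}$, since stage $\gamma_k$ can be read off from the types $c(k,\nu)$. Hence they are the element sets of types $c(k_1,\nu)$.

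For a type $A$, let $\tilde A$ be the tree with index type $A$ whose $m$-th subtree is the numeral $m$. In the realizability model $\tilde A$ is a subset of $\omega$, and $m\in\tilde A$ is realized, uniformly in $m$, exactly when $m\in\El(A)$. It is a base, because equal numerals have equal indices. So the three relations above are sets in the model.

For a node $k$, let $H_k=\tilde A$ for $A=c(k,\Tr)$, and let $\pi_k$ send the numeral $a\in H_k$ to the tree $a$. In the model, $\pi_k$ is a presentation with range $u_k$. It is projective, since $\sup(A,f)$ is an image of $\tilde A$. For $l<k$ the inclusion $H_l\subseteq H_k$ is a subpresentation.

We now argue in the model. The following is realized, with the node $\sigma\land\tau$ as witness.
\begin{quote}
$(*)$ Let $1\leq m<N$, $\tau\in\Pi^0_N$ and $\sigma\in\Pi^0_m$. If $k\models\rf_m(\tau)$ and $k\models\sigma$, then $l\models\sigma\land\tau$ for some $l<k$. If moreover $m>1$, then $k\models\rf_{m-1}(\sigma\land\tau)$.
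\end{quote}
By recursion on degrees $d$ over subsets of $\omega$, define the set of nodes which {\em satisfy} $d$:
\begin{itemize}
\item $k$ satisfies $[a]$ if $a\in u_k$, and a conjunction if it satisfies all conjuncts;
\item $k$ satisfies $\triangle_{i\in H}\,d_i$ if it satisfies $d_i$ for all $i\in H\cap H_k$;
\item $k$ satisfies $\dm{n}d$ if there is a $\tau\in\Pi^0_N$ such that $k\models\rf_{n-1}(\tau)$ and every $l<k$ with $l\models\tau$ satisfies $d$.
\end{itemize}
Restricting a degree to $H_k$ does not affect its satisfaction at $k$ or below. Say that $\sigma$ {\em captures} $d$ at $k$ if $k\models\sigma$ and every $l<k$ with $l\models\sigma$ satisfies $d$.

\begin{claim}\label{clm:capture}
Let $k$ satisfy a degree $D$ over $H_k$. Then $k$ satisfies every $e\in C_n(\pi_k,D)$, and some $\Pi^0_n$-sentence captures $e$ at $k$.
\end{claim}
\begin{proof}
We use induction on the generation of $e$. The atom $[\pi_k(i)]$ is captured by $i\in\Tr$. An atom $\dm{n}d$ which $k$ satisfies by virtue of $\tau$ is captured by $\rf_{n-1}(\tau)$. This deals with (C1).

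For (C3), let $k$ satisfy $\dm{n+1}d$ by virtue of $\tau$, and let $\sigma\in\Pi^0_n$ capture $e$. By $(*)$, $k$ satisfies $\dm{n}(d\land e)$ by virtue of $\sigma\land\tau$. This atom is then captured as before.

For (C2), satisfaction is clear. It remains to realize the statement that the degrees captured at $k$ by $\Pi^0_n$-sentences are closed under $\triangle$ and under $\bigwedge_K$ for $K\in u_k$. Take a realizer of `for each $i\in H_k$ some $\Pi^0_n$-sentence captures $e_i$'. From it we compute an index $g$ such that $g\cdot i$ is the sentence in question, together with a realizer of `$g\cdot i$ captures $e_i$'. Consider the $\Pi^0_n$-sentence
\[
\forall i\in\Tr\ (g\cdot i\mbox{ is defined and is a true $\Pi^0_n$-sentence}).
\]
It holds at $k$. If it holds at $l<k$ and $i\in H_l$, then $l\models g\cdot i$, and the given realizer shows that $l$ satisfies $e_i$. So it captures $\triangle_ie_i$. A set $K\in u_k$ is equal to a tree $a$ of stage $\gamma_k$. For $\bigwedge_K$ argue in the same way, with `$\bar a\in\Ty$ and $\forall i\in\El(\bar a)$' in place of `$\forall i\in\Tr$'.
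\end{proof}

We show by $\in$-induction on $\pi_k$ that $\pi_k$ has every degree $D$ over $H_k$ which $k$ satisfies. Clearly $D$ fits $\pi_k$. Let $\dm2d\in C_2$ and $e\in C_1$. By Claim \ref{clm:capture} and $(*)$ with $m=1$, some $l<k$ satisfies $d\land e$. By IH, $\pi_l$ has the restriction of $d\land e$ as a degree. So (M) holds.

Finally $k_0$ satisfies $\dm{N}0$. Hence $\MU_N$ is realized. Together with Lemma \ref{lem:realS} and the paragraph following it, this completes the proof of Theorem \ref{th:B}.

\end{document}
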